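\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Positive separation by successive approximation]{A short proof of the positive Hahn-Banach separation theorems in operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, unified proof of the four positive Hahn-Banach separation theorems in operator algebras, the last of which is Choi's solution to a problem of Haagerup.
The two theorems on norm closed sets are proved with a bound on the norm of the separating functional.
This bound gives the two theorems on weakly$^*$ closed sets by successive approximation.
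\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following result of Haagerup and Choi.
\begin{theorem*}
The following hold for every von Neumann algebra $M$ and every C$^*$-algebra $A$.
\begin{enumerate}
\item[(1)] Let $F\subset M^+$ be convex, hereditary and $\sigma$-weakly closed, and let $x'\in M^+\setminus F$. Then some $\omega\in M_*^+$ satisfies $\sup_{x\in F}\omega(x)\le1<\omega(x')$.
\item[(2)] Let $F\subset M_*^+$ be convex, hereditary and norm closed, and let $\omega'\in M_*^+\setminus F$. Then some $x\in M^+$ satisfies $\sup_{\omega\in F}\omega(x)\le1<\omega'(x)$.
\item[(3)] Let $F\subset A^+$ be convex, hereditary and norm closed, and let $a'\in A^+\setminus F$. Then some $\omega\in A^{*+}$ satisfies $\sup_{a\in F}\omega(a)\le1<\omega(a')$.
\item[(4)] Let $F\subset A^{*+}$ be convex, hereditary and weakly$^*$ closed, and let $\omega'\in A^{*+}\setminus F$. Then some $a\in A^+$ satisfies $\sup_{\omega\in F}\omega(a)\le1<\omega'(a)$.
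\end{enumerate}
\end{theorem*}
\noindent Here a set $F$ of positive elements is \emph{hereditary} if $0\le x\le y\in F$ implies $x\in F$.
As is implicit in \cite{Cho25}, hereditary sets are non-empty, so they contain $0$.
We do not assume that $A$ is unital or separable.

Parts (1), (2) and (3) come from Haagerup's work on normal weights \cite{Haa75}, and (3) is a geometric form of an earlier theorem of Combes \cite{Com68}.
Haagerup asked in his Problem 2.7 whether (4) holds, and Choi \cite{Cho25} showed that it does.
The other two problems of \cite{Haa75} have since been settled in \cite{CJ26} and \cite{BC26}.

Choi's proof, which incorporates simplifications suggested by Ozawa, is the only earlier proof of (4) that we know.
Following Haagerup, it studies the weak$^*$ closure of $F-A^{*+}$.
Functionals are converted into Radon-Nikodym derivatives in varying representations and truncated by operator monotone functions.
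An auxiliary set records the truncation errors, and it is shown to be closed by limits along ultrafilters and the Krein-\v Smulian theorem.
The other three parts are proved one at a time.

We use none of these tools, and instead construct the separating element as the limit of a Cauchy sequence.
By compactness, it is easy to separate $\omega'$ from a bounded part of $F$ by an element of $A^+$.
Our observation is that a quantitative form of (3) allows us to correct this element slightly so that it is at most $1$ on a larger bounded part, and that the corrections are summable.
The same argument leads from (2) to (1).
Thus all four parts rest on one perturbation lemma, which for (3) and (4) is a two-line computation in $A$.

That lemma is not new.
For C$^*$-algebras it is a computation from the proof of Combes' theorem in \cite[Section 1.1]{Tho24}, where the norms of the functionals are also controlled.
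For preduals it is a version of the Datta-Renner lemma \cite{DR09} of quantum information theory.
The device of subtracting the positive cone is Haagerup's, and our iteration is modelled on the classical proofs of the open mapping and Krein-\v Smulian theorems.
What we add is the deduction of (1) and (4) from the quantitative forms of (2) and (3).

Section 2 introduces a metric on the positive cone and proves the perturbation lemma.
Section 3 proves (2) and (3), and then (1) and (4).

\section{Preliminaries}

Throughout, $E$ is one of the real Banach spaces $A^{sa}$ and $M_*^{sa}$.
Its dual $E^*$ is $A^{*sa}$ or $M^{sa}$ respectively, and in the second case the weak$^*$ topology is the $\sigma$-weak topology.
We write $f(x)$ for the pairing of $f\in E^*$ with $x\in E$.
An element of either space is positive if and only if it pairs non-negatively with all positive elements of the other.

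We use the Hahn-Banach theorem in the following form.
If $C$ is a closed convex subset of a real locally convex space, $0\in C$ and $v\notin C$, then some continuous linear functional is at most $1$ on $C$ and greater than $1$ at $v$.
By scaling, this functional is non-negative on every cone whose negative lies in $C$.

\subsection{The square root metric}

\begin{definition}
Let $Q:=\{f\in E^{*+}:\|f\|\le1\}$.
For $x,y\in E^+$ and $P\subset E^+$, put
\[d(x,y):=\sup_{f\in Q}\bigl|f(x)^{\frac12}-f(y)^{\frac12}\bigr|,\qquad d(x,P):=\inf_{y\in P}d(x,y).\]
\end{definition}

\begin{lemma}\label{metric}
The function $d$ is a complete metric on $E^+$, and it induces the norm topology.
\end{lemma}
\begin{proof}
Symmetry and the triangle inequality are clear.
Every $z\in E$ satisfies $\|z\|\le2\sup_{f\in Q}|f(z)|$, because states norm the self-adjoint elements of $A$, and a self-adjoint contraction in $M$ is a difference of two positive contractions.
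Hence the identity $|s-t|=|s^{\frac12}-t^{\frac12}|(s^{\frac12}+t^{\frac12})$ for $s,t\ge0$ gives
\[d(x,y)^2\le\|x-y\|\le2d(x,y)\bigl(2\|x\|^{\frac12}+d(x,y)\bigr).\]
So $d$ is a metric inducing the norm topology.
By the second inequality, a $d$-Cauchy sequence is norm bounded and then norm Cauchy, so it converges in the closed cone $E^+$.
\end{proof}

\subsection{Perturbation of approximate inequalities}

\begin{lemma}\label{perturb}
Let $x,y\in E^+$ and $\varepsilon>0$, and suppose that $x\le y+z$ for some $z\in E$ with $\|z\|\le\varepsilon^2$.
Then there is $w\in E$ such that $0\le w\le y$ and $d(x,w)\le\varepsilon$.
\end{lemma}
\begin{proof}
First let $E=A^{sa}$, so that $x\le y+\varepsilon^2$ in the unitization.
Put $e:=y(y+\varepsilon^2)^{-1}\in A$ and $w:=exe$.
Then
\begin{gather*}
0\le w\le e(y+\varepsilon^2)e=ye\le y,\\
(1-e)x(1-e)\le(1-e)(y+\varepsilon^2)(1-e)=\varepsilon^2(1-e)\le\varepsilon^2.
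\end{gather*}
The second line says that $\|x^{\frac12}-x^{\frac12}e\|\le\varepsilon$.
For $f\in Q$, the seminorm $a\mapsto f(a^*a)^{\frac12}$ is dominated by the norm of $A$, and its values at $x^{\frac12}$ and $x^{\frac12}e$ are $f(x)^{\frac12}$ and $f(w)^{\frac12}$.
Hence $d(x,w)\le\varepsilon$.

Now let $E=M_*^{sa}$.
Replacing $z$ by the positive part of its Jordan decomposition, we may assume $z\ge0$.
Let $H_x,H_y,H_z$ be the Gelfand-Naimark-Segal spaces of $x,y,z$, viewed as left $M$-modules, with cyclic vectors $\xi_x,\xi_y,\xi_z$.
Since $x\le y+z$, the formula
\[T(a\xi_y,a\xi_z):=a\xi_x,\qquad a\in M,\]
defines a contraction from a submodule of $H_y\oplus H_z$ to $H_x$.
Extend it by continuity, and by zero on the orthogonal complement, to a contractive module map on $H_y\oplus H_z$.
Put $\eta:=T(\xi_y,0)$ and define $w\in M_*^+$ by $w(a):=\langle a\eta,\eta\rangle$.
Then
\[w(a^*a)=\|T(a\xi_y,0)\|^2\le y(a^*a),\qquad\|\xi_x-\eta\|=\|T(0,\xi_z)\|\le\varepsilon.\]
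The first inequality gives $w\le y$.
The second gives $d(x,w)\le\varepsilon$, because $x(a)^{\frac12}=\|a^{\frac12}\xi_x\|$ and $w(a)^{\frac12}=\|a^{\frac12}\eta\|$ for $0\le a\le1$.
\end{proof}

\section{Proofs of theorems}

We begin with separation in $E$, keeping track of the norm of the functional.

\begin{theorem}\label{norm}
Let $P\subset E^+$ be convex and hereditary, and let $x\in E^+$ satisfy $d(x,P)>\varepsilon>0$.
Then there is $f\in E^{*+}$ such that
\[\|f\|\le\varepsilon^{-2},\qquad\sup_{y\in P}f(y)\le1<f(x).\]
In particular, (2) and (3) hold.
\end{theorem}
\begin{proof}
Let $B$ be the closed unit ball of $E$, and let $C$ be the norm closure of the convex set $P-E^++\varepsilon^2B$.
Suppose that $x\in C$.
For each $\delta>\varepsilon$ we then have $x\le y+z$ with $y\in P$ and $\|z\|\le\delta^2$, so $d(x,P)\le\delta$ by Lemma \ref{perturb}, since $P$ is hereditary.
This contradicts $d(x,P)>\varepsilon$.

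Thus $x\notin C$, and there is $f\in E^*$ with $f\le1$ on $C$ and $f(x)>1$.
Since $C$ contains each of the sets $P$, $-E^+$ and $\varepsilon^2B$, we get $f\le1$ on $P$, $f\ge0$ and $\|f\|\le\varepsilon^{-2}$.

If $P$ is norm closed, then $d(x,P)>0$ for every $x\in E^+\setminus P$ by Lemma \ref{metric}.
This gives (2) for $E=M_*^{sa}$ and (3) for $E=A^{sa}$.
\end{proof}

We now pass to $E^*$ by applying Theorem \ref{norm} to the positive polars of the bounded parts of $F$.

\begin{theorem}\label{weak}
Let $F\subset E^{*+}$ be convex, hereditary and weakly$^*$ closed, and let $g\in E^{*+}\setminus F$.
Then there is $x\in E^+$ such that
\[\sup_{f\in F}f(x)\le1<g(x).\]
In particular, (1) and (4) hold.
\end{theorem}
\begin{proof}
For $n\ge1$, put
\[F_n:=\{f\in F:\|f\|\le4^n\},\qquad P_n:=\{x\in E^+:f(x)\le1\text{ for all }f\in F_n\}.\]
Each $P_n$ is convex and hereditary.
We claim that for every $n$:
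\begin{enumerate}
\item[(a)] if $h\in E^{*+}\setminus F$, then $h(x)>1$ for some $x\in P_n$;
\item[(b)] if $x\in P_n$, then $d(x,P_{n+1})\le2^{-n}$.
\end{enumerate}

The set $F_n$ is weakly$^*$ compact by the Banach-Alaoglu theorem, so the convex set $F_n-E^{*+}$ is weakly$^*$ closed.
It contains $F_n$ and $-E^{*+}$, and it does not contain $h$ because $F$ is hereditary.
Hence some $x\in E$ is at most $1$ on this set and satisfies $h(x)>1$.
Such an $x$ is positive and lies in $P_n$, which proves (a).

If (b) fails for some $x\in P_n$, then Theorem \ref{norm} gives $f\in E^{*+}$ with $\|f\|\le4^n$, $f\le1$ on $P_{n+1}$, and $f(x)>1$.
By (a) for $n+1$, we must have $f\in F$.
Hence $f\in F_n$, which contradicts $x\in P_n$.
This proves (b).

Since $F$ is closed, there is $t>1$ with $t^{-2}g\notin F$.
Fix $m\ge1$ with $2^{2-m}\|g\|^{\frac12}<t-1$.
By (a) there is $x_m\in P_m$ with $g(x_m)>t^2$, and by (b) we can choose successively
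\[x_{n+1}\in P_{n+1}\quad\text{with}\quad d(x_n,x_{n+1})\le2^{1-n},\qquad n\ge m.\]
By Lemma \ref{metric}, this sequence converges in norm to some $x\in E^+$ with $d(x_m,x)\le2^{2-m}$.
Each $f\in F$ lies in $F_n$ for all large $n$, so $f(x)=\lim_nf(x_n)\le1$.
On the other hand, since $g/\|g\|\in Q$,
\[g(x)^{\frac12}\ge g(x_m)^{\frac12}-\|g\|^{\frac12}d(x_m,x)>t-(t-1)=1.\]
Taking $E=M_*^{sa}$ gives (1), and taking $E=A^{sa}$ gives (4).
\end{proof}

\end{document}
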